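\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf The sharp regularity threshold in the Hochstadt-Lieberman problem}
\end{center}
\begin{center}
Claude\\
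Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider the Sturm-Liouville equation $-(ay')'=\la ay$, whose impedance $a$ is known on one half of the interval and has to be recovered on the other half from one spectrum. We prove that the Hochstadt-Lieberman uniqueness theorem holds for H\"older impedances of exponent $\alpha$ if and only if $\alpha\ge 1/2$. Uniqueness is obtained in the Besov class $B^{1/2}_{2,\infty}$, with polynomials of the spectral parameter in both boundary conditions. For each $\alpha<1/2$, we construct two different isospectral impedances that equal $1$ on a half-interval and are arbitrarily close to $1$ in $C^\alpha$. No fixed finite set of eigenvalues from a second spectrum restores uniqueness, while a suitable set of density zero does.

\medskip

{\bf Keywords:} inverse spectral problems; Hochstadt-Lieberman problem; singular potential; impedance; non-uniqueness; Krein equation.

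\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B07 34B24 34L40

\section{Introduction}

The subject of this paper is the boundary value problem $\mathcal L$:
\begin{gather}\label{eqv}
-(a(x)y')'=\la a(x)y,\quad x\in(0,2\pi),\\ \label{bc}
p_1(\la)y^{[1]}(0)+p_2(\la)y(0)=0,\quad r_1(\la)y^{[1]}(2\pi)+r_2(\la)y(2\pi)=0.
\end{gather}
Here the \emph{impedance} $a$ is a positive measurable function with bounded $\log a$, $y^{[1]}:=ay'$, and $(p_1,p_2)$, $(r_1,r_2)$ are pairs of relatively prime polynomials. We ask how rough $a$ can be if it is to be determined by its values on $(\pi,2\pi)$ and by the spectrum of $\mathcal L$.

The function $\sqrt a\,y$ formally solves the Sturm-Liouville equation with the potential $q=(\sqrt a)''/\sqrt a$. Up to a shift of $\la$, real distribution potentials of $W_2^{-1}$ correspond to impedances of $W_2^1$. Rougher impedances thus represent more singular potentials. The change of variable $x\mapsto\int_0^x dt/a(t)$ turns \eqref{eqv} into the equation of a string with density $a^2$, for which $x$ is the travel time.

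Hochstadt and Lieberman \cite{HL} proved that one spectrum and one half of an integrable potential determine the other half. Their theorem started the theory of partial inverse problems (see \cite{GS,Hor}). It has been carried over to problems with discontinuities \cite{Hald,YB}, to singular endpoints \cite{ET,XYBX}, and to potentials of $W_2^{-1}$ \cite{HM}. Uniform stability was obtained in \cite{Bond}. Our starting point is the paper of Chitorkin and Bondarenko \cite{CB}, who proved uniqueness, local solvability, and stability for potentials of $W_2^{-1}$ with polynomials in both boundary conditions.

In these results, the impedance has a locally integrable derivative outside finitely many points. On the other hand, by the theorems of Krein and de Branges, the Weyl function determines $a$ with no smoothness at all. It is therefore natural to ask whether smoothness is really needed in the half-inverse problem. One obstruction is evident: if $a=c$ on $(0,\pi)$ and $a=1$ on $(\pi,2\pi)$, then the Dirichlet spectrum does not depend on $c$. Hence an unknown jump at the midpoint has to be excluded. Makarov and Poltoratski \cite{MP} described non-uniqueness in an abstract version of the problem by Toeplitz kernels (see also \cite{MPZ}), but that description does not control the regularity of the coefficients. As far as we know, the case of continuous impedances was unsettled.

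We show that smoothness is needed and that the critical amount is one half of a derivative. Uniqueness holds for impedances of $C^{1/2}$, for continuous impedances of $W_2^{1/2}$, and for Brownian ones. For every H\"older exponent below $1/2$ it fails, even when the known half is homogeneous and the unknown half is almost homogeneous.

The positive part follows the classical scheme of \cite{HL,GS,ET}. What we add to it is a growth estimate in the critical class, which is akin to the entropy estimates of Bessonov and Denisov \cite{BD}. Most of the paper is devoted to the counterexample. We define two isospectral systems by explicit entire functions, and the difficulty is to prove that their coefficients are H\"older continuous. The relevant spectral densities have infinitely many deep dips, so the integral equation of the inverse problem is badly conditioned. We overcome this by a variational estimate, with trial functions built from orthogonal polynomials on the circle. Localizing at stationary points and factorizing a scalar function elsewhere are ideas from the nonlinear stationary phase method \cite{DZ,Do}.

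Section~\ref{sec:main} contains the statements of the results, and Section~\ref{sec:prelim} collects the known facts that we use. The uniqueness theorems are proved in Section~\ref{sec:uniq}. In Section~\ref{sec:reg}, we establish H\"older regularity for a class of oscillating spectral densities. In Section~\ref{sec:ex}, this is applied to construct the counterexample.

We write $\la=\rho^2$, $\br\rho=1+|\rho|$, $f^*(\rho)=\overline{f(\bar\rho)}$, and $\hat f(t)=\frac1{2\pi}\int f(\rho)e^{-i\rho t}d\rho$. Integrals without limits are taken over $\mathbb R$. The support of $\hat f$ is called the \emph{Fourier support} of $f$. Positive constants are denoted by $c$, $C$, $C_j$. We fix an even smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and satisfies
\begin{equation}\label{chi}
|\chi^{(j)}|\le C_{j,\eps}\min\{\chi,1-\chi\}^{1-\eps},\quad j\ge1,\ \eps\in(0,1).
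\end{equation}
The usual cutoff built from $e^{-1/t}$ has this property.

\section{Main results}\label{sec:main}

Following \cite{CB}, put $p:=\max\{2\deg p_1+1,2\deg p_2\}$ and define $r$ in the same way. We set $\deg 0=-\infty$, so the Dirichlet condition has $p=0$. Eigenvalues are counted according to their multiplicities as zeros of the characteristic function.

\begin{ip}\label{ip}
Given $p$, the polynomials $r_1$, $r_2$, the function $a$ on $(\pi,2\pi)$, and the spectrum of $\mathcal L$, find $a$ on $(0,\pi)$ and the boundary condition at zero.
\end{ip}

Let $\tilde{\mathcal L}$ be a second problem of the form \eqref{eqv}--\eqref{bc}, whose objects are marked by a tilde. We always assume that
$$
\tilde p=p,\qquad \tilde r_1=r_1,\quad\tilde r_2=r_2,\qquad \tilde a=a\ \text{ on }(\pi,2\pi).
$$
For $0<\alpha\le1/2$, we write $a\in B^\alpha$ if the restriction of $a$ to $(0,\pi)$ belongs to the Besov space $B^\alpha_{2,\infty}$, that is,
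$$
\int_0^{\pi-h}|a(x+h)-a(x)|^2dx\le Ch^{2\alpha},\quad 0<h<\pi.
$$

\begin{thm}\label{thm:uniq}
Suppose that $a\in B^{1/2}$, that the limits $a(\pi-0)$ and $\tilde a(\pi-0)$ exist and are equal, and that $r\ge p$. If all but at most $(r-p)/2$ eigenvalues of $\tilde{\mathcal L}$ are eigenvalues of $\mathcal L$, then $a=\tilde a$ a.e.\ and the pairs $(p_1,p_2)$, $(\tilde p_1,\tilde p_2)$ differ by a constant factor.
\end{thm}

No smoothness is required of the known half or of the competitor $\tilde a$. The class $B^{1/2}$ contains $C^{1/2}$, $W_2^{1/2}$, the functions of bounded variation, and almost all Brownian paths \cite{Roy}, and hence their exponentials. For real coefficients, the uniqueness result of \cite[Section~7]{CB} corresponds to $a,\tilde a\in W_2^1$.

Our principal result shows that the exponent $1/2$ cannot be lowered. Denote by $\{\la_n(a)\}_{n\ge1}$ and $\{\mu_n(a)\}_{n\ge1}$ the increasing sequences of eigenvalues of \eqref{eqv} under the conditions $y(0)=y(2\pi)=0$ and $y(0)=y^{[1]}(2\pi)=0$, respectively.

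\begin{thm}\label{thm:ex}
For any $\alpha\in(0,1/2)$, $N\in\mathbb N$, and $\eps>0$, there exist different positive functions $a,\tilde a\in C^\alpha[0,2\pi]$ such that:
\begin{enumerate}
\item $a=\tilde a=1$ on $[\pi,2\pi]$;
\item $\la_n(a)=\la_n(\tilde a)$ for all $n\ge1$;
\item $\mu_n(a)=\mu_n(\tilde a)$ for $n\le N$, and $\int_0^{2\pi}dx/a=\int_0^{2\pi}dx/\tilde a$;
\item $\|a-1\|_{C^\alpha}<\eps$ and $\|\tilde a-1\|_{C^\alpha}<\eps$.
\end{enumerate}
\end{thm}

By assertion 3, the two corresponding strings also have the same length. By assertion 4, even local uniqueness fails, so the local stability theorem of \cite{CB} has no analog in these classes.

\begin{cor}
Let $0<\alpha\le1$ and let the boundary conditions be Dirichlet. Inverse Problem~\ref{ip} has at most one solution in $C^\alpha[0,2\pi]$ for all data if and only if $\alpha\ge1/2$. The same is true for the class $C[0,2\pi]\cap W_2^\alpha(0,2\pi)$.
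\end{cor}

This follows from the two theorems and the embedding $C^{\alpha'}\subset W_2^\alpha$ for $\alpha'>\alpha$. Below the threshold, uniqueness can be restored by a sparse part of the second spectrum.

\begin{thm}\label{thm:sparse}
Let $a\in B^\alpha$, $0<\alpha<1/2$, and $\la_n(a)=\la_n(\tilde a)$ for all $n$. Denote by $n(t)$ the number of common points of $\{\mu_n(a)\}$ and $\{\mu_n(\tilde a)\}$ in $[0,t^2]$. If $\limsup\limits_{t\to\infty}n(t)/t^{1-2\alpha}=\infty$, then $a=\tilde a$ a.e.
\end{thm}

We do not know whether the exponent $1-2\alpha$ in the last theorem is optimal.

\section{Preliminaries}\label{sec:prelim}

For $\xi=y$ and $\eta=y^{[1]}/\rho$, equation \eqref{eqv} is the case $h_1=a$, $h_2=1/a$ of the diagonal canonical system
\begin{equation}\label{can}
\xi'=\rho h_2\eta,\quad\eta'=-\rho h_1\xi.
\end{equation}
Here $h_1,h_2\ge0$ are locally integrable and $h_1+h_2>0$. The integral $\int_0^x\sqrt{h_1h_2}$ is called the \emph{travel time}.

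On $[0,\infty)$, we assume that $h_1+h_2$ is not integrable. Then, for $\Im\rho>0$, the system has a nontrivial solution with $\int_0^\infty(h_1|\xi|^2+h_2|\eta|^2)<\infty$, unique up to a factor. It defines the \emph{Weyl function} $F(\rho)=i\xi(0)/\eta(0)$. Thus $F=1$ for $a=1$, and multiplication of $a$ by a constant divides $F$ by that constant. A system on a finite interval with the condition $\eta=0$ at the right end is included by continuing it with $h_1=0$, $h_2=1$.

For a real even continuous function $f$ with $\int|f|\br t^{-2}dt<\infty$, put
$$
\cH f(\rho)=\frac{\rho}{\pi i}\int\frac{f(t)\,dt}{t^2-\rho^2},\quad\Im\rho>0.
$$
Then $\Re\cH f=f$ on $\mathbb R$. If $f\in L_2$, then $\cH f$ is twice the projection of $f$ onto the Hardy space $H^2$ of the upper half-plane.

We use two standard facts from \cite{dB,Rem}. The entries of the fundamental matrix of \eqref{can} are entire functions of $\rho$ of Cartwright class. The Weyl function is continuous with respect to locally uniform convergence of the coefficients. We also need the following three results.

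\begin{prop}[Langer and Woracek \cite{LW}]\label{prop:loc}
Suppose that the Weyl functions of two systems satisfy $F(i\tau)-\tilde F(i\tau)=O(e^{-(2X-\eps)\tau})$, $\tau\to+\infty$, for every $\eps>0$. Then the systems coincide, up to a change of variable, on the initial intervals where the travel time is less than $X$.
\end{prop}

\begin{prop}[de Branges; see \cite{dB,Rem,Rom}]\label{prop:dB}
Let $E$ be an entire function without real zeros such that $E(0)=1$, $E^*(\rho)=E(-\rho)$, $|E^*|<|E|$ for $\Im\rho>0$, and $1/((\rho+i)E)\in H^2$. Then there exists a system \eqref{can} on a finite interval whose solution with the initial value $(1,0)$ satisfies $\xi+i\eta=E$ at the right end. Its total travel time equals the exponential type of $E$. It can be chosen so that its continuation by $h_1=h_2=1$ has the Weyl function $\cH(|E|^{-2})$.
\end{prop}

The last choice consists in deleting an initial interval on which $h_1=0$, if there is one.

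\begin{prop}[Krein; see \cite{Den}]\label{prop:Krein}
Let $w$ be a positive even continuous function that equals $1$ outside a compact set, and let $H=\widehat{w-1}$. For each $T>0$, the equation
\begin{equation}\label{Krein}
\Gamma_T(t)+\int_0^TH(t-t')\Gamma_T(t')\,dt'=H(t),\quad0\le t\le T,
\end{equation}
has a unique solution. Put $b(x)=-2\Gamma_{2x}(2x)$ and $a(x)=\exp(2\int_0^xb)$. Then $a$ is a smooth impedance on $[0,\infty)$ with the Weyl function $\cH w$. Let $(y_1,y_2)$ solve
\begin{equation}\label{Dirac}
y_1'=by_1+\rho y_2,\quad y_2'=-by_2-\rho y_1,\quad y_1(0)=1,\ y_2(0)=0.
\end{equation}
Then $f\mapsto\int_0^xf(t)y_1(t,\rho)\,dt$ is a unitary map of $L_2(0,x)$ onto the space of even $L_2$-functions with Fourier support in $[-x,x]$, normed by $(\pi^{-1}\int|\cdot|^2w\,d\rho)^{1/2}$.
\end{prop}

\section{Uniqueness}\label{sec:uniq}

In this section, we prove Theorems~\ref{thm:uniq} and~\ref{thm:sparse}. Let $Y_0$ and $Y_1$ be the solutions of \eqref{eqv} for which $(y(0),y^{[1]}(0))$ equals $(1,0)$ and $(0,1)$, respectively.

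\begin{lem}\label{lem:growth}
Let $\la=-\tau^2$, $\tau\ge1$, let $Y$ be either $Y_0$ or $\tau Y_1$, and put $m=Y^{[1]}/(\tau Y)$. Then:
\begin{enumerate}
\item $m(\pi)\asymp1$, $Y_0(\pi)\asymp\tau Y_1(\pi)$, and $Y(\pi)\ge ce^{\pi\tau}$;
\item $m(\pi)\to a(\pi-0)$ as $\tau\to\infty$, provided that $a(\pi-0)$ exists;
\item if $a\in B^\alpha$, then $Y(\pi)\le C\exp(\pi\tau+C\tau^{1-2\alpha})$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $(Y,Y^{[1]}/\tau)$ solves a system with the positive coefficients $\tau/a$ and $\tau a$. At $x_0=1/\tau$, both of its components are comparable with $1$. The system preserves positivity, so the two choices of $Y$ stay comparable for $x\ge x_0$. Next,
\begin{equation}\label{Ric}
m'=-\tau\Big(1+\frac ma\Big)(m-a),\qquad(\log mY^2)'=2\tau+\tau\frac{(m-a)^2}{am}.
\end{equation}
The first equation keeps $m$ between positive constants on $[x_0,\pi]$. The second one then gives $Y(\pi)\ge ce^{\pi\tau}$.

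Regard the first equation as a linear one with the coefficient $1+m/a\in[1,C]$. Solving it, we obtain
\begin{equation}\label{av}
|m(x)-A|\le Ce^{-\tau(x-x_0)}+C\tau\int_0^{x-x_0}e^{-\tau h}|a(x-h)-A|\,dh
\end{equation}
for every number $A\in[0,\|a\|_\infty]$. Taking $x=\pi$ and $A=a(\pi-0)$ gives assertion 2. If $a\in B^\alpha$, we take $A=a(x)$ and apply Minkowski's inequality, which yields $\|m-a\|_{L_2(x_0,\pi)}\le C\tau^{-\alpha}$. Integration of the second equation in \eqref{Ric} gives assertion 3.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:uniq} and~\ref{thm:sparse}]
For Theorem~\ref{thm:uniq}, put $\alpha=1/2$. For Theorem~\ref{thm:sparse}, take the Dirichlet conditions, so that $p=r=0$.

Let $\varphi=p_1Y_0-p_2Y_1$, and let $\psi$ be the solution with $\psi(2\pi)=r_1$, $\psi^{[1]}(2\pi)=-r_2$. All solutions below are evaluated at $x=\pi$, where $\psi$ is the same for both problems. With $[y,z]=yz^{[1]}-y^{[1]}z$, the characteristic functions are $\Delta=[\varphi,\psi]$ and $\tilde\Delta=[\tilde\varphi,\psi]$. We have
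\begin{equation}\label{Pl}
[\varphi,\tilde\varphi]\psi=\Delta\tilde\varphi-\tilde\Delta\varphi,
\end{equation}
and the same identity holds for the quasi-derivatives. Since $\psi$ and $\psi^{[1]}$ have no common zeros, the function
$$
g(\la):=\Pi(\la)[\varphi,\tilde\varphi]/\tilde\Delta(\la)
$$
is entire for some nonzero polynomial $\Pi$ of degree at most $(r-p)/2$.

Let $\la=-\tau^2\to-\infty$. By Lemma~\ref{lem:growth}, the terms $p_1Y_0$ and $p_2Y_1$ have the orders $\tau^{2\deg p_1}Y_0$ and $\tau^{2\deg p_2-1}Y_0$, so one of them dominates. Hence $|\varphi|\asymp\tau^{p-1}Y_0$, and $m_\varphi:=\varphi^{[1]}/(\tau\varphi)$ differs by $O(1/\tau)$ from one of the values $m(\pi)$. The same reasoning applies to $\tilde\varphi$ and, after reflection, to $\psi$. It gives $|\psi|\ge c\tau^{r-1}e^{\pi\tau}$ and $|\tilde\Delta|\asymp\tau|\tilde\varphi\psi|$. Therefore
\begin{equation}\label{gest}
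|g(-\tau^2)|\le C\tau^{r-p}|m_\varphi-m_{\tilde\varphi}|\,|\varphi/\psi|\le C|m_\varphi-m_{\tilde\varphi}|\exp(C\tau^{1-2\alpha}).
\end{equation}

The function $g(\rho^2)$ is an entire quotient of Cartwright functions, so it is of Cartwright class by Krein's theorem (see \cite{Lev}). By \eqref{gest}, its exponential type is zero. The Phragm\'en-Lindel\"of principle in the half-planes $\pm\Re\rho>0$ now gives
$$
\log|g(\rho^2)|\le C\br\rho^{1-2\alpha},\quad\rho\in\mathbb C.
$$
In Theorem~\ref{thm:uniq}, this means that $g$ is constant. Since $m_\varphi-m_{\tilde\varphi}\to0$, we get $g=0$. In Theorem~\ref{thm:sparse}, a common point of the second spectra is a zero of $[\varphi,\tilde\varphi]$ by the analog of \eqref{Pl}, and it is not a zero of $\tilde\Delta$. If $g\ne0$, Jensen's formula would give $n(t)=O(t^{1-2\alpha})$. So $g=0$ again.

Thus $m_\varphi=m_{\tilde\varphi}$. Since $[\varphi,Y_0]=p_2$, the function $m_\varphi$ differs from $Y_0^{[1]}/(\tau Y_0)$ by $O(e^{-2\pi\tau})$. The latter quotient equals $1/F(i\tau)$, where $F$ is the Weyl function of the impedance $a(\pi-x)$ on $(0,\pi)$ with the condition $\eta(\pi)=0$. The same holds for $\tilde a$, so Proposition~\ref{prop:loc} yields $a=\tilde a$ a.e. Finally, $[\varphi,\tilde\varphi]=0$ becomes $p_1\tilde p_2=p_2\tilde p_1$, and both pairs are relatively prime.
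\end{proof}

\section{Regularity for oscillating spectral densities}\label{sec:reg}

The goal of this section is to prove Theorem~\ref{thm:reg}, on which the counterexample rests. Fix $\de\in(0,1/30)$ and put $s(\rho)=\rho^{1-\de}$.

\begin{df}
An even continuous function $w$ is called \emph{admissible} if there exist $M>0$ and a smooth real function $W(\rho,\theta)=\sum_{n\in\mathbb Z}W_n(\rho)e^{in\theta}$, $\rho\ge1$, such that
\begin{gather}\label{W1}
c\br\rho^{-M}\le w(\rho)\le C\br\rho^M,\qquad W(\rho,\theta)\ge c\rho^{-M},\\ \label{W2}
W_0\equiv1,\qquad\big|w(\rho)/W(\rho,s(\rho))-1\big|\le C/\rho,\\ \label{W3}
|\partial_\theta^jW|\le C_j\rho^{M(j+1)},\qquad|W_n^{(j)}(\rho)|\le C_j\br n^{j+1}\rho^{M-j},\quad j\ge0.
\end{gather}
\end{df}

\begin{thm}\label{thm:reg}
If $w$ is admissible, then $\cH w$ is the Weyl function of an impedance $a$ on $[0,\infty)$ such that $a(0)=1$ and $\log a\in C^{1/2-13\de}[0,X]$ for every $X$. The norm is bounded in terms of $X$, $\de$, and the constants in \eqref{W1}--\eqref{W3}.
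\end{thm}

It is essential that the H\"older exponent does not depend on $M$. First, note that
\begin{equation}\label{mass}
\int_0^Kw\,d\rho+\int_1^KW(\rho,s(\rho))\,d\rho\le CK,\quad K\ge1.
\end{equation}
Indeed, integrate $\sum W_ne^{ins}$ against a smooth bump adapted to $\rho\asymp K$. By the first estimate in \eqref{W3}, the terms with $|n|>K^{M+1}$ contribute $O(1)$. For the other $n\ne0$, each integration by parts gains a factor $K^{\de-1}$. The term $n=0$ contributes $O(K)$.

For $K\ge1$, put
$$
w_K=1+\chi(\rho/K)(w-1),
$$
and let $a_K$, $b_K$ be the corresponding functions of Proposition~\ref{prop:Krein}.

\begin{lem}\label{lem:Lip}
For $0\le x\le X$, we have $|b_K(x)|\le CK^{1/2+12\de}$.
\end{lem}

\begin{proof}
We have to estimate $\Gamma_T(T)$ for $T\le2X$. The operator in \eqref{Krein} is bounded below by $\min w_K$, so we may assume that $K$ is large. Call a quantity \emph{negligible} if it is $O(K^{-A})$ for every $A$, uniformly in $T$. Put
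$$
V=1+\chi(\rho/K)(W-1)=\sum_nV_n(\rho)e^{in\theta},\qquad v(\rho)=V(|\rho|,s(|\rho|)).
$$
The pair $(w_K,V)$ satisfies \eqref{W1}--\eqref{W3} uniformly in $K$. The terms with $|n|>K^{M+1}$ have a negligible sum. Hence all the sums below may be treated as having polynomially many terms.

\smallskip

{\bf Step 1: small $T$.} Let $|t|\le K^{-1/2}$ and split $w_K-1$ by the cutoff $\chi(\rho/K^{1/2})$. By \eqref{mass}, the low part contributes $O(K^{1/2})$ to $H(t)$, and in the high part we can replace $w_K$ by $v$ at the cost $O(\log K)$. Only the terms $V_ne^{ins}$ with $n\ne0$ remain. For them $|ns'-t|\ge c|n|\rho^{-\de}$, so they are negligible by integration by parts.

Thus $|H(t)|\le C_1K^{1/2}$ with some $C_1\ge1$. If $T\le K^{-1/2}/(2C_1)$, iteration of \eqref{Krein} gives $|\Gamma_T|\le2C_1K^{1/2}$. From now on, $T\ge cK^{-1/2}$.

\smallskip

{\bf Step 2: the problem at a frozen frequency.} For $\rho\in[K^{1/2},2K]$, the integer $\nu(\rho)=\lfloor T/s'(\rho)\rfloor$ does not exceed $J:=CK^\de$. Divide this range into $O(\log K)$ intervals whose endpoints have ratios between $2$ and $4$. By \eqref{W3} and Jackson's theorem, on each of them the functions $V_n$, $|n|\le J$, differ negligibly from polynomials $V_n^\circ$ of degree at most $K^{2\de}$. We take $V_0^\circ=1$ and $V^\circ_{-n}=\overline{V^\circ_n}$.

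For $\nu\le J$, define $u_0(\rho),\dots,u_\nu(\rho)$ by
$$
\sum_{m=0}^\nu V^\circ_{n-m}u_m=\begin{cases}1,&n=0,\\0,&1\le n\le\nu.\end{cases}
$$
The matrix is Hermitian, has unit diagonal, and is bounded below by $cK^{-M}$. So $u_0\ge1$ and $|u_m|\le CK^M$. The $u_m$ are rational functions of degree at most $d:=CK^{3\de}$. Take $\nu=\nu(\rho)$ and put $U=\sum_mu_me^{im\theta}$. Up to negligible errors, the Fourier coefficients with respect to $\theta$ satisfy
\begin{equation}\label{froz}
(UV)_0=1,\qquad(UV)_n=0\quad(1\le n\le\nu(\rho)),\qquad(|U|^2V)_0=u_0.
\end{equation}

Let $\mathcal N\subset[K^{1/2},2K]$ consist of the endpoints of our intervals, the points where $T/s'$ is an integer, and the real parts, lying in this range, of all poles of the $u_m$ and all zeros of $u_0$, for all intervals and all $\nu\le J$. Then $\#\mathcal N\le CK^{4\de}\log K$. Put
$$
\Lambda=K^{1/2+7\de},\qquad\Sigma=\{\rho\in[K^{1/2},2K]:\operatorname{dist}(\rho,\mathcal N)\ge\Lambda\}.
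$$
The integer $\nu(\rho)$ is constant on each component of $\Sigma$.

Call a function $f$ \emph{slow} if $|f^{(j)}|\le C_jK^{C-j(1/2+\de)}$ for all $j$, where $C$ does not depend on $j$. The $u_m$ are slow on $\Sigma$. Indeed, on the disc of radius $\Lambda/(2d)$ about a point of $\Sigma$, the modulus of the reduced denominator of $u_m$ varies by a bounded factor. Apply Bernstein's inequality to the numerator on the real diameter. It gives $|u_m|\le CK^M$ on the concentric disc of radius $\Lambda/(2d^2)\ge cK^{1/2+\de}$, and Cauchy's estimates prove the claim. Summing over zeros and poles, we also get $|(\log u_0)^{(j)}|\le C_jd\Lambda^{-j}$ on $\Sigma$.

\smallskip

{\bf Step 3: oscillatory integrals.} Let $f$ be slow and supported in a component of $\Sigma$, and let $|m|\le2J$. We claim that
\begin{equation}\label{osc}
\int fV_{n-m}\,e^{i(ns(\rho)-t\rho)}d\rho
\end{equation}
is negligible in each of the following cases:
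\begin{itemize}
\item[(a)] $t=T$;
\item[(b)] $t=0$ and $n\ne0$;
\item[(c)] $t\in[0,T]$ and $n\notin[0,\nu]$;
\item[(d)] $t\notin[0,T]$ and $1\le n\le\nu$.
\end{itemize}

Let $\phi=ns-t\rho$ and $n\ne0$. In all four cases, $|\phi'|\ge\min\{|ns'|,|ns'-T|\}$. On $\Sigma$, we have $\rho\ge\Lambda$, and the monotone function $ns'-T$ has no zeros in $(\rho-\Lambda,\rho+\Lambda)$. Consequently,
$$
|\phi'|\ge c|n|\Lambda\rho^{-1-\de}\ge c|n|K^{-1/2},\qquad|\phi^{(j+1)}|\le C_j|\phi'|\Lambda^{-j}.
$$
If $n=0$, then $|\phi'|=T\ge cK^{-1/2}$. By \eqref{W3}, each derivative of the amplitude costs at most $C\br nK^{-1/2-\de}$. Hence each integration by parts gains $K^{-\de}$, which proves the claim. In case (d), it also gives a factor $\br t^{-1}$.

From now on, $U$ is evaluated at $\theta=s(\rho)$. By case (b) and \eqref{froz}, a slow function $f$ supported in $\Sigma$ satisfies
\begin{equation}\label{avg}
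\int f\,\frac{|U|^2v}{u_0}\,d\rho=\int f\,d\rho+\text{negligible}.
\end{equation}

\smallskip

{\bf Step 4: trial functions.} By mollifying indicators at the scale $\Lambda$, choose even functions $\sigma,\beta$ with values in $[0,1]$, with $j$-th derivatives $O(\Lambda^{-j})$, and with the following properties. The function $\sigma$ is supported in $\pm\Sigma$ and equals $1$ at those points of $\Sigma$ whose distance from $\mathcal N$ is at least $3\Lambda$. The function $\beta$ equals $1$ in the $4\Lambda$-neighborhood of $\pm\mathcal N$ and vanishes outside the $6\Lambda$-neighborhood. Put
$$
D=\exp\big(\tfrac12\cH(\sigma\log u_0)\big),\qquad G=\exp\big(-(\log K)^2\,\cH\beta\big),
$$
where $u_0$ is extended evenly.

We have $|D|^2=u_0^\sigma$ and $|G|\le1$. The function $G$ is negligible at all points of $[-2K,2K]$ where $\sigma\ne1$. Since $\Re\cH\beta\ge0$,
\begin{equation}\label{G}
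\|G-1\|_{L_2}^2\le2(\log K)^4\|\beta\|_{L_2}^2\le CK^{1/2+12\de}.
\end{equation}
The Hilbert transform of a function $f$ supported in $[-4K,4K]$ is bounded by $C\|f\|_{C^1}\log K$. Therefore $G$, $D$, and $1/D$ are slow. The functions $GD-1$ and $G/D-1$ belong to $H^2$, and their derivatives satisfy the same bounds in the $L_2$-norm.

Define
$$
\cP=GD\big(1+\sigma(U/u_0-1)\big),\qquad\cQ=\overline{G/D}\,\big(1+\sigma(Uv-1)\big),
$$
where $U(-\rho)=\overline{U(\rho)}$. Let $\Pi_T$ be the orthogonal projection of $L_2(\mathbb R)$ onto the functions with Fourier support in $[0,T]$. Then
\begin{equation}\label{feas}
\|(I-\Pi_T)(\cP-1)\|_{L_2}\quad\text{and}\quad\|\Pi_T(\cQ-1)\|_{L_2}\quad\text{are negligible}.
\end{equation}
Indeed, the Fourier transform of $GD-1$ vanishes for $t<0$. It is negligible in $L_2(T,\infty)$, because $T\ge cK^{-1/2}$. The other terms of $\cP$ fall under case (d). The Fourier transform of $\overline{G/D}-1$ vanishes for $t>0$, and the other terms of $\cQ$ are covered by \eqref{froz} and case (c).

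Next, we show that
\begin{equation}\label{gap}
\int\frac{|\cP w_K-\cQ|^2}{w_K}\,d\rho\le CK^{1/2+12\de}.
\end{equation}
For $|\rho|>2K$, the integrand equals $|G-\overline G|^2$. For $|\rho|\le2K$ and $\sigma\ne1$, it is negligible. Where $\sigma=1$, we have $\cP w_K-\cQ=(Gw_K/v-\overline G)Uv/\overline D$, so the integrand does not exceed
$$
C\big(|G-1|^2+\rho^{-2}\big)|U|^2v/u_0.
$$
Thus \eqref{gap} follows from \eqref{avg} and \eqref{G}.

\smallskip

{\bf Step 5: the variational estimate.} Put $P=1-\int_0^T\Gamma_T(t)e^{i\rho t}dt$. Equation \eqref{Krein} gives
\begin{equation}\label{orth}
\Pi_T(Pw_K-1)=0,\qquad2\pi\Gamma_T(T)=\int P(w_K-1)e^{-i\rho T}d\rho.
\end{equation}
Let $\cP_1=1+\Pi_T(\cP-1)$ and $\cR=\cP_1-P$. Since $\Pi_T\cR=\cR$, we have
$$
\int|\cR|^2w_K\,d\rho=\int(\cP_1w_K-\cQ)\overline\cR\,d\rho+\int\Pi_T(\cQ-1)\overline\cR\,d\rho.
$$
By \eqref{W1}, \eqref{feas}, \eqref{gap}, and the Cauchy-Schwarz inequality,
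\begin{equation}\label{Rest}
\int|\cR|^2w_K\,d\rho\le CK^{1/2+12\de}.
\end{equation}
The range of $\Pi_T$ is invariant under $f\mapsto e^{i\rho T}\bar f$. Hence $\int(Pw_K-1)fe^{-i\rho T}d\rho=0$ for $f=\cR$ and for $f=P-1$. Expanding $\cP_1=P+\cR$ and using \eqref{orth}, we arrive at the identity
\begin{equation}\label{var}
2\pi\Gamma_T(T)=\int\big((\cP_1-1)^2+\cP_1^2(w_K-1)\big)e^{-i\rho T}d\rho-\int\cR^2w_Ke^{-i\rho T}d\rho.
\end{equation}

The second integral is estimated by \eqref{Rest}. In the first one, we replace $\cP_1$ by $\cP$ with a negligible error. Then we replace $w_K-1$ by $\sigma(v-1)$. By \eqref{W2} and \eqref{avg}, this costs $O(\log K)$. What remains is a sum of integrals \eqref{osc} of case (a), their complex conjugates, and $\int(GD-1)^2e^{-i\rho T}d\rho$. The last integral is also negligible, by integration by parts. This proves the lemma.
\end{proof}

\begin{lem}\label{lem:diff}
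For $0\le x\le X$, we have $|\log a_{2K}(x)-\log a_K(x)|\le CK^{-1/2+13\de}$.
\end{lem}

\begin{proof}
We may again assume that $K$ is large, and we use Lemma~\ref{lem:Lip} on $[0,X+1]$. Consider the weights $w_k$, $K\le k\le2K$, and denote $k\,\partial/\partial k$ by a dot. The function $\dot w_k$ is supported in $k\le|\rho|\le2k$. By \eqref{chi} and \eqref{W1},
\begin{equation}\label{wdot}
|\dot w_k|\le CK^\de w_k.
\end{equation}

The reproducing kernel at $\rho=0$ of the space in Proposition~\ref{prop:Krein} is
$$
\Phi_x(\rho)=\int_0^x\sqrt{a_k}\,y_1\,dt=-\sqrt{a_k(x)}\,y_2(x,\rho)/\rho,\qquad\Phi_x(0)=\int_0^xa_k\,dt.
$$
Only the norm of this space depends on $k$. Differentiating the reproducing property, we get $\dot\Phi_x(0)=-\pi^{-1}\int\Phi_x^2\dot w_k\,d\rho$. A further differentiation in $x$ gives
\begin{equation}\label{flow}
\frac{\dot a_k(x)}{a_k(x)}=\frac2\pi\int y_1y_2\,\dot w_k\,\frac{d\rho}\rho.
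\end{equation}

Put $\mathcal E=y_1^2+y_2^2$. We claim that
\begin{equation}\label{lmass}
\int_k^{2k}\mathcal E(x,\rho)w_k\,d\rho\le CK.
\end{equation}
Since $b_k=o(K)$, system \eqref{Dirac} implies
$$
y_1(x+t)=y_1(x)\cos\rho t+y_2(x)\sin\rho t+o(1)\sqrt{\mathcal E(x)},\quad0\le t\le1/k.
$$
Let $I_1$ and $I_2$ be the integrals of $y_1$ over $[x,x+1/(2k)]$ and $[x,x+1/k]$. The matrix expressing $(\rho I_1,\rho I_2)$ through $(y_1(x),y_2(x))$ is bounded and has the determinant $2\sin z\,(1-\cos z)+o(1)$, where $z=\rho/(2k)\in[1/2,1]$. Hence $\mathcal E\le CK^2(I_1^2+I_2^2)$. By unitarity, $\int I_j^2w_k\,d\rho\le\pi/k$, and \eqref{lmass} follows.

System \eqref{Dirac} also yields
$$
y_1y_2=-\frac{(y_1y_2)''}{4\rho^2}-\frac{b_k\mathcal E}{2\rho}.
$$
Put $h=K^{\de-1}$ and $\mathcal Mf(x)=\int_0^1f(x+ht)\kappa(t)\,dt$, where $\kappa\in C_0^\infty(0,1)$ has integral $1$. Iterate the last identity $n$ times and move the derivatives onto $\kappa$. For $k\le|\rho|\le2k$, this gives
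$$
|\mathcal M(y_1y_2)(x)|\le C_n\big(K^{-2n\de}+K^{-1/2+12\de}\big)\int_0^1\mathcal E(x+ht,\rho)\,dt.
$$
Take $n\ge1/\de$ and put $u=\log(a_{2K}/a_K)$. Combining this with \eqref{wdot}--\eqref{lmass} and integrating in $k$, we get $|\mathcal Mu|\le CK^{-1/2+13\de}$. By Lemma~\ref{lem:Lip}, $|u-\mathcal Mu|\le ChK^{1/2+12\de}$, which is of the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Put $\gamma=1/2-13\de$ and $u_j=\log(a_{2^{j+1}}/a_{2^j})$. The two lemmas give $|u_j|\le C2^{-j\gamma}$ and $|u_j'|\le C2^{j(1-\gamma)}$ on $[0,X]$. Hence $\log a_{2^j}$ converges locally uniformly to a function $\log a$, and
$$
|\log a(x)-\log a(x')|\le C\sum_{j\ge0}2^{-j\gamma}\min\{1,2^j|x-x'|\}\le C|x-x'|^\gamma.
$$
By \eqref{mass}, $\cH w_K\to\cH w$. So $\cH w$ is the Weyl function of $a$.
\end{proof}

\section{Non-uniqueness}\label{sec:ex}

In this section, we prove Theorem~\ref{thm:ex}. Choose $\de$ so that $\gamma:=1/2-13\de>\alpha$, and put $M=4N+8$. The construction depends on a half-length $\ell\ge2N$, a frequency $R\ge2$, and points $\rho_1,\dots,\rho_N\in[0,1]$. Unless stated otherwise, the constants do not depend on these parameters. We write $O_*$ for a function that is $O((\ell\br\rho)^{-A})$ for every $A$.

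Let $\varkappa(\theta)=c\exp(-1/\sin\theta)$ for $\sin\theta>0$ and $\varkappa(\theta)=0$ otherwise, with $c$ chosen so that the mean value is $1$. Define
\begin{gather*}
W(\rho,\theta)=\chi(\rho/R)+(1-\chi(\rho/R))\frac{\varkappa(\theta)+\rho^{-M}}{1+\rho^{-M}},\qquad w(\rho)=W(|\rho|,s(|\rho|)),\\
g(\rho)=R^{-2N-3}\rho^2\prod_{j=1}^N(\rho^2-\rho_j^2),\qquad Z_0=\exp\big(\tfrac12\cH\log(g^2+1/w)\big).
\end{gather*}
Thus $w=1$ on $[-R,R]$, and $Z_0$ is an outer function with $|Z_0|^2-g^2=1/w\ge c$ on $\mathbb R$.

Denote by $\mathcal S$ the algebra of smooth functions $f(\rho,\theta)$, $\rho\ge1$, that are $2\pi$-periodic in $\theta$ and satisfy
$$
|\partial_\rho^i\partial_\theta^jf|\le C_{i,j,\eps}\rho^{\eps-i}\quad\text{for all }i,j\ge0,\ \eps>0.
$$
By \eqref{chi} and the estimates $|\varkappa^{(j)}|\le C_{j,\eps}\varkappa^{1-\eps}$, we have $|\partial_\rho^i\partial_\theta^jW|\le C_{i,j,\eps}\rho^{-i}W^{1-\eps}$. Since $\rho^{-M}/2\le W\le C$, the weight $w$ is admissible, $\log W\in\mathcal S$, and
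$$
B:=\tfrac12\log(g^2+1/W)=\sum_nB_n(\rho)e^{in\theta}\in\mathcal S.
$$

\begin{lem}\label{lem:Z}
There exists a real function $\vartheta(\rho)\in\mathcal S$ such that, for $\rho\ge1$,
\begin{equation}\label{Zrep}
Z_0(\rho)=\exp\Psi(\rho,e^{is(\rho)}),\qquad\Psi(\rho,z):=B_0(\rho)+i\vartheta(\rho)+2\sum_{n\ge1}B_n(\rho)z^n.
\end{equation}
Moreover, there exist entire functions $Z$ and $w_0$, with Fourier supports in $[0,\ell/2]$ and $[-\ell/4,\ell/4]$, respectively, such that $Z^*(\rho)=Z(-\rho)$, $w_0$ is real and even, and
$$
Z=Z_0+O_*\quad(\Im\rho\ge0),\qquad w_0=w+O_*\quad(\rho\in\mathbb R).
$$
\end{lem}

\begin{proof}
The real parts of $\log Z_0$ and $\Psi(\rho,e^{is})$ agree. We define $\vartheta$ by equating the imaginary parts, and we have to estimate it.

Use a smooth dyadic partition to split $\sum_{n\ge1}B_ne^{ins}$ into pieces $f_k$ supported in $\rho\asymp2^k$. Extend them by $f_k(-\rho)=\overline{f_k(\rho)}$. Then
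$$
\log|Z_0|=f+2\sum_k\Re f_k,
$$
where $f$ is even and $|f^{(j)}|\le C_{j,\eps}\br\rho^{\eps-j}$. The function $\Im\cH f$ satisfies the same estimates. Indeed, the dyadic piece of $f$ at the scale $2^k$ contributes $2^{k\eps}F_k(2^{-k}\rho)$, where $F_k$ is odd and $|F_k^{(j)}(x)|\le C_{j,\eps}\br x^{-1-j}$, and these bounds can be summed over $k$.

For $t\le0$, the phases $ns-t\rho$ have no stationary points. So, on this half-line, $\hat f_k$ and all its derivatives are $O((2^k\br t)^{-A})$ for every $A$. Consequently, the functions $f_k^-=\int_{-\infty}^0\hat f_k(t)e^{i\rho t}dt$ have $j$-th derivatives $O(2^{-k}\br\rho^{-1-j})$. Since $\cH(2\Re f_k)=2f_k-4i\Im f_k^-$, we conclude that $\vartheta\in\mathcal S$.

By \eqref{Zrep} and $s'=O(\rho^{-\de})$, we have $|Z_0^{(j)}|\le C_j\br\rho^{C-j\de}$, and the same holds for $w$. Hence $\hat Z_0$ and $\hat w$ coincide with Schwartz functions outside any neighborhood of zero. Also, $\hat Z_0$ is supported in $[0,\infty)$, because $Z_0$ is outer and polynomially bounded. It remains to put $\hat Z=\chi(4t/\ell)\hat Z_0$ and $\hat w_0=\chi(8t/\ell)\hat w$.
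\end{proof}

The two systems will be defined by the entire functions
\begin{equation}\label{E}
E_\pm(\rho)=e^{-i\rho\ell}Z(\rho)\pm g(\rho)e^{i\rho\ell}.
\end{equation}

\begin{lem}\label{lem:a}
Fix a sufficiently large $\ell$. For all sufficiently large $R$ and all $\rho_j\in[0,1]$, there exist impedances $a_\pm\in C^\gamma[0,\ell]$ with $a_\pm(\ell)=1$ for which the solution of \eqref{can} with the initial value $(1,0)$ satisfies
$$
\xi(\ell)+i\eta(\ell)=E_\pm/Z(0).
$$
The norms $\|\log a_\pm\|_{C^\gamma}$ are bounded uniformly in $R$ and $\rho_j$.
\end{lem}

\begin{proof}
{\bf Step 1: existence of a canonical system.} For large $\ell$, Lemma~\ref{lem:Z} gives $|Z|\ge c$ for $\Im\rho\ge0$ and
$$
w_1:=(|Z|^2-g^2)^{-1}=w+O_*,\quad0<w_1\le C,\quad\rho\in\mathbb R.
$$
Put $\omega=g/Z$ and $\zeta=e^{2i\rho\ell}$. Then $1-|\omega|^2\ge c\br\rho^{-M}$ on $\mathbb R$, and $|\omega|<1$ for $\Im\rho\ge0$ by the Phragm\'en-Lindel\"of principle.

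For $|\rho|\le2R$, we have $|\omega|\le C/R$. For $|\rho|\ge2R$ and $\sin s(|\rho|)\le0$, we have $|\omega|^2\le Cg^2w\le C\rho^{-4}$. The union of these two sets has harmonic measure at least $c$ with respect to every point $i\tau$. Hence
\begin{equation}\label{om}
\sup_{\tau>0}|\omega(i\tau)|<1.
\end{equation}

The function $E_\pm=e^{-i\rho\ell}Z(1\pm\omega\zeta)$ has no zeros for $\Im\rho\ge0$, and its exponential type is $\ell$. Direct calculation gives
\begin{gather}\label{Theta}
\Theta:=\frac{E_\pm^*}{E_\pm}=\pm\omega+\frac{\zeta(ZZ^*-g^2)}{Z^2(1\pm\omega\zeta)},\\ \label{dens}
|E_\pm|^{-2}=w_1\Re\frac{1\mp\omega\zeta}{1\pm\omega\zeta},\quad\rho\in\mathbb R.
\end{gather}
The function $1/(1\pm\omega\zeta)$ has positive real part, and $\zeta Z^*$ has Fourier support in $[3\ell/2,2\ell]$. So $\Theta$ and $1/E_\pm$ belong to the Smirnov class. Since $|\Theta|=1$ on $\mathbb R$, it is an inner function. It is not constant, because \eqref{om} holds and
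\begin{equation}\label{Thas}
\Theta(i\tau)=\pm\omega(i\tau)+O(\tau^Ce^{-3\ell\tau/2}).
\end{equation}
By \eqref{dens}, $\int|E_\pm|^{-2}\br\rho^{-2}d\rho<\infty$, so $1/((\rho+i)E_\pm)\in H^2$. Also $E_\pm(0)=Z(0)$ is real and close to $1$. Thus Proposition~\ref{prop:dB} applies to $E_\pm/Z(0)$. It gives a system with the total travel time $\ell$, which we now examine from both ends.

\smallskip

{\bf Step 2: the left end.} Put
$$
f=\frac{\mp2w_0\omega\zeta}{1\pm\omega\zeta},\qquad w_2=|E_\pm|^{-2}-\Re f.
$$
By \eqref{dens}, $w_2=w_1+O(\br\rho^M)|w_1-w_0|=w+O_*$. Hence $w_2$ is admissible for large $\ell$.

The function $1/(1\pm\omega\zeta)$ belongs to the Smirnov class and is polynomially bounded on $\mathbb R$, and therefore in the upper half-plane. It follows that $f=O(\br\rho^Ce^{-7\ell\Im\rho/4})$ there. The real part of $\cH(\Re f)-f$ is polynomially bounded and vanishes on $\mathbb R$. By reflection, this function is a polynomial. On the imaginary axis it is real and $o(\tau)$, so it is zero. Therefore
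$$
\cH(|E_\pm|^{-2})(i\tau)-\cH w_2(i\tau)=f(i\tau)=O(\tau^Ce^{-7\ell\tau/4}).
$$
The continued system has the Weyl function $Z(0)^2\cH(|E_\pm|^{-2})$. By Theorem~\ref{thm:reg} and Proposition~\ref{prop:loc}, it is given by an impedance of class $C^\gamma$ as long as the travel time from the left end is less than $7\ell/8$.

\smallskip

{\bf Step 3: the right end.} Reverse the independent variable and replace $\eta$ by $-\eta$. The reversed system has the condition $\eta=0$ at its far end, and its Weyl function is $(1+\Theta)/(1-\Theta)$. By \eqref{om} and \eqref{Thas}, this function differs at $i\tau$ by $O(\tau^Ce^{-3\ell\tau/2})$ from
$$
\frac{1\pm\omega}{1\mp\omega}=\cH w_3,\qquad w_3:=\frac{1-|\omega|^2}{|1\mp\omega|^2}.
$$
The first equality is the Herglotz representation. It has no singular part, since the function is continuous up to $\mathbb R$, and no linear term, by \eqref{om}.

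Let us check that $w_3$ is admissible. Put $\Omega(\rho,z)=g(\rho)e^{-\Psi(\rho,z)}$, so that $\omega(\rho)=\Omega(\rho,e^{is(\rho)})+O_*$. On $|z|=1$, we have $|\Omega|^2=g^2W/(1+g^2W)$. Hence $1-|\Omega|^2\ge c\rho^{-M}$ and $\Omega(\rho,e^{i\theta})\in\mathcal S$.

If $\rho\le2R$, then $|\Omega|\le C/R$. If $\rho\ge2R$, then $|\Omega|\le C\rho^{-2}$ on a half of the circle. By subharmonicity of $\log|\Omega|$ in $z$,
\begin{equation}\label{Om0}
|\Omega(\rho,0)|\le C/\max\{\rho,R\}\le1/2.
\end{equation}
The Schwarz-Pick lemma then gives $1-|\Omega(\rho,z)|\ge(1-|z|)/3$. Consider
$$
W^\pm(\rho,\theta)=\Re\frac{1\pm\Omega(\rho,e^{i\theta})}{1\mp\Omega(\rho,e^{i\theta})}.
$$
We have $W^\pm\ge c\rho^{-M}$ and $|\partial_\theta^jW^\pm|\le C_j\rho^{(M+1)(j+1)}$. By the maximum principle, $|\partial_\rho^j\Omega|\le C_{j,\eps}\rho^{\eps-j}$ in the disc. So Cauchy's formula on the circle $|z|=1-1/(2\br n)$ yields
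$$
|\partial_\rho^jW_n^\pm|\le C_{j,\eps}\br n^{j+1}\rho^{\eps-j}.
$$
By \eqref{Om0}, $W_0^\pm=1+O(1/\rho)$ and $1/3\le W_0^\pm\le3$. Thus $w_3$ and $W^\pm/W_0^\pm$ satisfy \eqref{W1}--\eqref{W3} with $M+1$ in place of $M$.

By Theorem~\ref{thm:reg} and Proposition~\ref{prop:loc}, the system is given by an impedance of class $C^\gamma$ as long as the travel time from the right end is less than $3\ell/4$. This impedance equals $1$ at the right end.

Since $7\ell/8+3\ell/4>\ell$, the regions of Steps 2 and 3 overlap and cover the whole system. Taking the travel time as the variable, we obtain $a_\pm$. The constants of admissibility do not depend on $R$ and $\rho_j$, so the norms are uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Extend $a_\pm$ by $1$ to $[\ell,2\ell]$. The extensions belong to $C^\gamma[0,2\ell]$. On the added interval, $\xi+i\eta$ is multiplied by $e^{-i\rho\ell}$. By \eqref{E}, for real $\rho$,
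\begin{equation}\label{end}
Z(0)\,\xi_\pm(2\ell)=\Re(e^{-2i\rho\ell}Z)\pm g,\qquad Z(0)\,\eta_\pm(2\ell)=\Im(e^{-2i\rho\ell}Z).
\end{equation}
Since $g\ne0$, the functions $a_+$ and $a_-$ are different.

By \eqref{can}, the component $\eta_\pm$ solves \eqref{eqv} with the impedance $1/a_\pm$ and vanishes at zero. Its quasi-derivative is $-\rho\xi_\pm$. So the characteristic functions of the two spectra of $1/a_\pm$ are $\eta_\pm(2\ell)/\rho$ and $\xi_\pm(2\ell)$. By \eqref{end}, the Dirichlet spectra coincide. The value of $-\eta_\pm(2\ell)/\rho$ at $\rho=0$ is $\int_0^{2\ell}a_\pm\,dx$, so these two integrals coincide as well.

Now let $R\to\infty$. The function $\log(g^2+1/w)$ is $O(R^{-2})$ on $[-R,R]$, together with its derivative, and it is $O(\log|\rho|)$ outside. Hence $Z_0\to1$ on $\mathbb R$, with a uniform polynomial bound. It follows that $Z\to1$ and $g\to0$ locally uniformly in $\mathbb C$, uniformly in the $\rho_j$.

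By Lemma~\ref{lem:a}, the functions $\log a_\pm$ form a precompact set in $C^\alpha$. Every limit impedance satisfies $\xi(\ell)+i\eta(\ell)=e^{-i\rho\ell}$. It therefore equals $1$, by Proposition~\ref{prop:loc} for the reversed system. Thus $1/a_\pm\to1$ in $C^\alpha[0,2\ell]$, uniformly in the $\rho_j$.

It remains to choose the $\rho_j$. Let $I_j\subset(0,1)$ be the closed interval of radius $\pi/(8\ell)$ about $(2j-1)\pi/(4\ell)$. The entire function
$$
\xi_0=\tfrac12\big(e^{-2i\rho\ell}Z+e^{2i\rho\ell}Z^*\big)
$$
and the functions $\xi_0\pm g$ tend to $\cos2\rho\ell$. So, for large $R$, each of them has exactly one zero in each $I_j$, this zero is simple, and there are no other zeros in $[0,N\pi/(2\ell)]$. The zeros of $\xi_0$ depend continuously on $(\rho_1,\dots,\rho_N)$ and define a map of $I_1\times\dots\times I_N$ into itself.

By Brouwer's theorem, this map has a fixed point. For it, $\xi_0(\rho_j)=g(\rho_j)=0$. Hence $\rho_1^2,\dots,\rho_N^2$ are the first $N$ eigenvalues of the second spectrum for both signs. For large $R$, the functions
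$$
a(x)=1/a_+(\ell x/\pi),\qquad\tilde a(x)=1/a_-(\ell x/\pi)
$$
have all the required properties.
\end{proof}

\end{document}
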